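\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\End}{{\rm End}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1}\ }
\let\ga=\gamma
\let\Ga=\Gamma
\let\ol=\overline

\title{Distal Actions on Locally Compact Groups\\ with Non-minimal Orbit Closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer in the negative Shah's question whether every distal group of automorphisms of a locally compact group has minimal orbit closures ([MOC]), and we give two exact criteria for the implication to hold. A locally compact abelian group has [MOC] in all its distal actions if and only if it is compactly generated; the same condition decides whether distality passes to quotients. For a first countable finite-dimensional locally compact group $L$, distality implies [MOC] on every group locally isomorphic to $L$ if and only if $L$ is a Lie group. The positive half of this extends the theorems of Moore and Abels to Lie groups with arbitrarily many components. In every other case an orbit closure may contain no minimal set at all.
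\end{abstract}

\section{Introduction}

Let $G$ be a locally compact Hausdorff group with identity $e$ and identity component $G^0$. By an action of a topological group $\Ga$ on $G$ we mean a continuous action by automorphisms. It is {\it distal} if $e\notin\ol{\Ga(x)}$ whenever $x\ne e$. An action of $\Ga$ on any topological space has [MOC] ({\it minimal orbit closures}) if $y\in\ol{\Ga(x)}$ always implies $x\in\ol{\Ga(y)}$. Since $e$ is a fixed point, an action on $G$ with [MOC] is distal.

The converse is a classical theme. It holds on compact groups by Ellis \cite{El}, on real vector spaces by Moore \cite{Mo} and on connected Lie groups by Abels \cite{Ab2}. Shah \cite{Sh} asked whether it holds for every locally compact group $G$ and every $\Ga\subset\Aut(G)$. She proved it when $G$ is connected and first countable, and for all $G$ when $\Ga$ is a compactly generated locally compact abelian group. For such $\Ga$ she also proved that distality passes to quotients of $G$. For totally disconnected $G$ and any compactly generated $\Ga$, Reid \cite{Re1,Re2} showed that distal actions are equicontinuous and hence have [MOC].

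We show that the answer to the general question is negative. In fact it is negative for {\it every} abelian group not covered by Shah's theorem.

\begin{theorem}\label{main}
For a locally compact abelian group $\Ga$, the following are equivalent:
\begin{enumerate}
\item $\Ga$ is compactly generated.
\item Every distal action of $\Ga$ on a locally compact group has {\rm [MOC]}.
\item Whenever $\Ga$ acts distally on a locally compact group $G$, it acts distally on $G/H$ for each closed normal $\Ga$-invariant subgroup $H$.
\end{enumerate}
Moreover, let $\Ga$ be a locally compact nilpotent group which is not compactly generated and let $p$ be a prime. Then a single action of $\Ga$ on the additive group of $\F_p((t))$ violates both {\rm (2)} and {\rm (3)}.
\end{theorem}

The implications from (1) are those of \cite{Sh}; the rest is proved here. A group is called {\it distal} if its action on itself by conjugation is distal. The construction gives the following for such groups.

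\begin{corollary}\label{inner}
There is a second countable metabelian distal locally compact group which has a conjugacy class with non-minimal closure, and which has a discrete normal subgroup with non-distal quotient.
\end{corollary}

We next leave $\Ga$ arbitrary and ask which properties of $G$ make the implication true. Compact generation of $G$ does not suffice (see Example \ref{ex}). In terms of the local structure of $G$ there is a complete answer in finite dimensions, and it characterises Lie groups. We allow a Lie group to have any number of components.

\begin{theorem}\label{local}
For a first countable finite-dimensional locally compact group $L$, the following are equivalent:
\begin{enumerate}
\item $L$ is a Lie group.
\item Every distal action on a locally compact group locally isomorphic to $L$ has {\rm [MOC]}.
\item For every such action, each orbit closure contains a minimal nonempty closed invariant set.
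\end{enumerate}
\end{theorem}

This follows from the next two theorems. The first says that, on any non-discrete metrizable profinite local type, the inclusions between orbit closures of a distal action can follow any countable pattern.

\begin{theorem}\label{poset}
Let $K$ be an infinite metrizable profinite group and let $(I,\preceq)$ be a countable partially ordered set. There exist a second countable locally compact group $G$ containing $K$ as an open subgroup, a countable group $\Ga$ acting distally on $G$, and points $g_i\in G$, $i\in I$, such that
$$g_j\in\ol{\Ga(g_i)}\quad\mbox{if and only if}\quad j\preceq i.$$
If $I$ is the chain $1\succ2\succ3\succ\cdots$, they can be chosen so that $\ol{\Ga(g_1)}$ contains no minimal nonempty closed invariant set.
\end{theorem}

\begin{theorem}\label{open}
Let $G$ be a first countable locally compact group in which $G^0$ is open, for instance a Lie group. Then every distal action on $G$ has {\rm [MOC]}.
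\end{theorem}

For connected $G$, Theorem \ref{open} is due to Abels and Shah, as recalled above. On the other components automorphisms act by affine maps, and distal groups of affine maps need not have [MOC] (see Remark \ref{horo}), so a further argument is required. Taking $K=\Z_p$ in Theorem \ref{poset} shows that the analogue for $p$-adic Lie groups is false already in dimension one.

It was known that distal actions on zero-dimensional spaces need not be equicontinuous when the acting group is not compactly generated. McMahon \cite{Mc} gave an example on a compact space, and Willis \cite{W1} gave a nilpotent totally disconnected group without small invariant neighbourhoods. On a totally disconnected group, failure of [MOC] is a stronger property than failure of equicontinuity.

Theorem \ref{main} and Corollary \ref{inner} are proved in Section 2, Theorem \ref{poset} in Section 3, and Theorems \ref{open} and \ref{local} in Section 4. We use two immediate facts without comment. Every action on a discrete group is distal. An action on $G$ is distal if it is distal on a closed normal invariant subgroup $H$ and on $G/H$.

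\section{Orbits of Actions of Abelian Groups}

We begin with an explicit example, which already answers Shah's question. We then give a different construction, which applies to all the groups in Theorem \ref{main}.

\begin{example}\label{ex}
Let $K=\F_2^{\Z}$, a compact group. Let $A$ and $D$ be two copies of the group of finitely supported elements of $\F_2^{\Z}$, with the discrete topology. For $b,\beta\in\F_2^\Z$ put
$$Q(b)_i=b_i(1+b_{i+1}),\qquad B(\beta,b)_i=\beta_ib_{i+1}+b_i\beta_{i+1}.$$
Then $Q(b+\beta)=Q(b)+Q(\beta)+B(\beta,b)$. For $\beta\in A$ we have $Q(\beta)\in D$, and $B(\beta,\cdot)$ is a continuous homomorphism $K\to D$. Hence
$$\beta(s,b,c)=\bigl(s,\ b+s\beta,\ c+B(\beta,b)+sQ(\beta)\bigr)$$
defines an action of $A$ on $W=\F_2\times K\times D$. It is trivial on each factor of the series $0\subset D\subset K\times D\subset W$, so it is distal.

Let $b^{(n)}$ be the indicator function of $[n,\infty)$, so that $Q(b^{(n)})=0$. Put $x=(1,b^{(0)},0)$ and $y=(1,0,0)$. Since
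$$\beta(1,b,0)=(1,\ b+\beta,\ Q(b+\beta)-Q(b)),$$
the orbit of $x$ contains the points $(1,b^{(n)},0)$, which converge to $y$. On the other hand $\beta(y)=(1,\beta,Q(\beta))$, and if $\beta\neq0$ then $Q(\beta)_i=1$ at the largest $i$ with $\beta_i=1$. So the orbit of $y$ meets the open set $\F_2\times K\times\{0\}$ only in $y$, and $x\notin\ol{A(y)}$.

The action has [MOC] on $D$ and on the compact group $W/D$, so [MOC] is not preserved by extensions. In the nilpotent group $W\rtimes A$, the conjugacy class of $x$ is $A(x)$ and has non-minimal closure. Finally, let $\Z$ act on $K$, $D$ and $A$ by the shift. The solvable group $G=W\rtimes(A\rtimes\Z)$ is generated by $K$ and four further elements. Since $G/W$ is discrete, conjugation by $A$ is a distal action without [MOC] on this compactly generated group.
\end{example}

\begin{lemma}\label{quot}
Let $\Ga$ be a locally compact nilpotent group which is not compactly generated. Then $\Ga$ has a discrete abelian quotient $A$ which is the union of finite subgroups $\{e\}=F_1\subset F_2\subset\cdots$, with elements $\ga_k\in F_{k+1}\setminus F_k$, such that one of the following holds:
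\begin{enumerate}
\item[{\rm (a)}] $\ga_k^2\notin F_k$ for all $k$;
\item[{\rm (b)}] $\ga_k^2=e$ and $F_{k+1}=F_k\times\langle\ga_k\rangle$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O$ be a compactly generated open subgroup of $\Ga$ and let $B=\Ga/O[\Ga,\Ga]$. A subgroup of a nilpotent group which maps onto the abelianisation is the whole group. Hence the discrete abelian group $B$ is not finitely generated.

Choose a countable subgroup $B_1$ of $B$ which is not finitely generated, and let $E$ be the free abelian group spanned by a maximal independent subset of $B_1$. Write $E^2$ for the subgroup of squares. The group $B_1/E^2$ is torsion. It is infinite: if $E$ has infinite rank then $E/E^2$ is infinite, and otherwise finiteness of $B_1/E^2$ would make $B_1$ finitely generated. Embed $B_1/E^2$ in a countable divisible torsion group, and extend the resulting homomorphism from $B_1$ to $B$. Its image $A$ is a countably infinite torsion group.

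If $A^2$ is infinite, enumerate $A$. Given $F_k$, choose $\ga_k$ with $\ga_k^2\notin F_k$, and let $F_{k+1}$ be generated by $F_k$, $\ga_k$ and the $k$-th element of $A$. This gives (a). If $A^2$ is finite, replace $A$ by the infinite group $A/A^2$ and take a basis for the $\ga_k$. This gives (b).
\end{proof}

The idea of the next proposition is to topologise a free module on two generators $x,y$ so that $\ga_kx\to y$, while the submodule generated by $y$ stays discrete.

\begin{proposition}\label{free}
Let $A$, $F_k$ and $\ga_k$ be as in Lemma \ref{quot} and let $p$ be a prime. There is a distal action of $A$ on a group $G\cong(\F_p((t)),+)$, with a discrete invariant subgroup $H$ and points $x\notin H$ and $y\in H$, such that $\ga_kx\to y$.
\end{proposition}

\begin{proof}
{\bf Step 1}\ We construct the action. Let $R=\F_p[A]$ and $R_k=\F_p[F_k]$. Let $M=Rx\oplus Ry$ be a free $R$-module, and put
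$$u_k=\ga_kx-y.$$
The cosets $F_k\ga_k\subset F_{k+1}\setminus F_k$ are pairwise disjoint. So the elements $fu_k$, $k\ge1$, $f\in F_k$, are linearly independent, and
$$M=M'\oplus\bigoplus_{k\ge1}R_ku_k,$$
where $M'$ is spanned by $Ry$ and the elements $fx$ with $f\notin\bigcup_kF_k\ga_k$. Put
$$V_n=\prod_{k\ge n}R_ku_k,\qquad G=M'\oplus V_1,$$
with $M'$ discrete and $V_1$ compact. As a topological group $G$ is isomorphic to $\F_p((t))$. It is the completion of $M$ with respect to the subgroups $M\cap V_n$. Each $\ga\in F_m$ preserves $M\cap V_n$ for all $n\ge m$. Therefore the action of $A$ extends to $G$, and $F_n$ preserves $V_n$.

The invariant subgroup $H=Ry$ lies in $M'$, so it is discrete. Clearly $x\notin H$, and $\ga_kx=y+u_k\to y$. It remains to prove distality.

Let $g=m'+\sum_lc_lu_l\in G$, with $m'\in M'$ and $c_l\in R_l$. For all large $k$ we have
\begin{equation}\label{trunc}
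m'+\sum_{l<k}c_lu_l=a_kx+b_ky,\qquad a_k,b_k\in R_k.
\end{equation}
The coefficients of $x$ in the different terms on the left have disjoint supports. Hence, if $g\notin H$, then $a_k\ne0$ for all large $k$.

\step{2}Suppose (a) holds. The action on $H$ is distal, so let $g\notin H$. Let $k$ be large enough for (\ref{trunc}) to hold with $a_k\ne0$, and let $\ga\in F_{k+1}\setminus F_k$. We claim that $\ga g\notin V_1$. This implies that the orbit of $g$ meets $V_1$ in a finite set of nonzero elements, and so its closure does not contain $0$.

Suppose that $\ga g\in V_1$. Since $\ga$ preserves $V_{k+1}$, the element $\ga(a_kx+b_ky+c_ku_k)$ lies in $V_1$. It also lies in $R_{k+1}x+R_{k+1}y$, and so
$$\ga(a_kx+b_ky+c_ku_k)=\sum_{l\le k}d_lu_l,\qquad d_l\in R_l.$$
Comparing the coefficients of $y$ gives $\ga(b_k-c_k)=-\sum_{l\le k}d_l$. The two sides are supported in the disjoint cosets $\ga F_k$ and $F_k$, so
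\begin{equation}\label{sum}
\sum_{l\le k}d_l=0.
\end{equation}
Comparing the coefficients of $x$ gives
$$\ga a_k+\ga\ga_kc_k=\Bigl(\sum_{l<k}d_l\ga_l\Bigr)+d_k\ga_k.$$
The terms on the left are supported in the distinct cosets $\ga F_k$ and $\ga\ga_kF_k$, and those on the right in $F_k$ and $\ga_kF_k$. As $a_k\ne0$ and $\ga\notin F_k$, we get $\ga F_k=\ga_kF_k$ and $d_k\ne0$. Then $\ga\ga_kF_k=\ga_k^2F_k\ne F_k$ by (a), so $\sum_{l<k}d_l\ga_l=0$. The terms of this sum have disjoint supports, hence $d_l=0$ for all $l<k$. This contradicts (\ref{sum}) and proves the claim.

\step{3}Suppose (b) holds. Let $q_n:A\to F_{n+1}$ be the homomorphism with $q_n(\ga_k)=\ga_{\min(k,n)}$, extended linearly to $R$. Define $\pi_n:M\to R_{n+1}$ by
$$\pi_n(ax+by)=q_n(a)+q_n(b)\ga_n.$$
This map vanishes on $Ru_k$ for $k\ge n$. So it extends to a homomorphism on $G$ which vanishes on $V_n$ and satisfies $\pi_n(\ga g)=q_n(\ga)\pi_n(g)$. In particular $\ker\pi_n$ is open and invariant. Since $\ga_n\notin F_n$, the map $\pi_n$ is injective on $R_nx+R_ny$. If $g\ne0$, then for large $n$ we have $a_nx+b_ny\ne0$ in (\ref{trunc}), and so $\pi_n(g)\ne0$. The orbit of $g$ then avoids $\ker\pi_n$. Thus the action is distal.
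\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For abelian $\Ga$, (1) implies (2) and (3) by Theorems 1.1 and 2.5 of \cite{Sh}. Let $\Ga$ be nilpotent and not compactly generated. Let it act, through the quotient $A$ of Lemma \ref{quot}, on the group $G$ of Proposition \ref{free}. This action is distal. We have $y\in\ol{\Ga(x)}$, whereas $\ol{\Ga(y)}\subset H$ does not contain $x$. So (2) fails. In $G/H$ the orbit of the nonzero element $x+H$ accumulates at $0$, so (3) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{inner}]
Apply Proposition \ref{free} in case (b) and form the metabelian group $G\rtimes A$. The homomorphisms $(\pi_n,q_n)$ of Step 3 map it continuously and injectively into the compact group $\prod_n(R_{n+1}\rtimes F_{n+1})$. Hence it is distal. The conjugacy class of $x$ is $A(x)$, and its closure is not minimal. The subgroup $H$ is discrete and normal, and the quotient by $H$ is not distal.
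\end{proof}

\begin{remark}
A distal linear group preserves a flag on whose factors it acts equicontinuously \cite{Mo}. This part of Moore's theory has no general analogue either, because a non-discrete distal totally disconnected group can be topologically simple. The following is a variant of the simple groups of \cite{W2}.

Let $X_i$ be a set with $2^{i+2}$ elements and let $c_i$ be a $3$-cycle on $X_i$, $i\geq 1$. Let $\mu$ be the product of the uniform probability measures on $X=\prod_iX_i$. The compact groups
$$G_n=\Alt(X_1\times\cdots\times X_n)\times\prod_{i>n}\langle c_i\rangle$$
act on $X$, and each is an open subgroup of the next. Let $G$ be their union, with each $G_n$ open. The function $g\mapsto\mu\{\xi\mid g\xi\ne\xi\}$ is conjugation invariant, is positive for $g\ne e$, and tends to $0$ as $g\to e$. So $G$ is distal. A nontrivial element has nontrivial first coordinate in $G_n$ for all large $n$. Taking commutators, we see that its normal closure contains all the alternating factors, whose union is dense. So $G$ is topologically simple.
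\end{remark}

\section{Orbits in Totally Disconnected Groups}

In this section we prove Theorem \ref{poset}. We start from an equicontinuous action and extend the group by a discrete module. The module allows each generator of $\Ga$ to keep a point in the original group only when the point lies in a prescribed small open set.

\begin{lemma}\label{seq}
An infinite metrizable profinite group $K$ contains distinct elements $k_0,k_1,k_2,\ldots$ with $k_n\to k_0$ which are either all central or all conjugate to each other.
\end{lemma}

\begin{proof}
The centre and the conjugacy classes are compact, so it is enough to show that one of these sets is infinite. Suppose all classes are finite, so that every element has open centraliser. There are only countably many open subgroups, so by Baire's theorem some open subgroup $U$ has open centraliser. As $K$ is generated by $U$ and finitely many further elements, its centre is open, and hence infinite.
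\end{proof}

\begin{proof}[Proof of Theorem \ref{poset}]
Enlarging $I$ if necessary, we may assume that $j\prec i$ for some pair $(i,j)$. Choose a sequence $(i(n),j(n))$, $n\ge1$, of such pairs in which each of them occurs infinitely often.

\step{1}Let $T$ be the discrete free abelian group with basis $t_i$, $i\in I$, and put
$$L=K\times T,\qquad Y=\bigcup_{i\in I}K\times\{t_i\}.$$
Let $P\subset\Aut(L)$ be generated by the inner automorphisms, the permutations of the basis of $T$, and the maps $(k,t)\mapsto(k\zeta(t),t)$, where $\zeta$ is a homomorphism from $T$ to the centre of $K$. Each element of $P$ preserves $Y$ and $K$, and restricts to an inner automorphism of $K$. So $P$ acts distally on $L$.

Take $k_n$ as in Lemma \ref{seq} and put $g_i=(k_0,t_i)$. For each $n\ge1$ there is $\alpha_n\in P$ with
$$\alpha_n(g_{i(n)})=(k_n,t_{j(n)}).$$
Choose open normal subgroups $K_1\supset K_2\supset\cdots$ of $K$, with trivial intersection, such that $k_nK_n$ contains no $k_m$ with $m\ge0$, $m\ne n$. Put
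$$E_n=k_0K_n\times\{t_{i(n)}\},\qquad E_n'=\alpha_n(E_n)=k_nK_n\times\{t_{j(n)}\}.$$
The sets $E_n'$ are pairwise disjoint and contain none of the $g_i$. The open subgroup $O_n=\langle g_{i(n)}\rangle K_n$ of $L$ satisfies $O_n\cap Y=E_n$.

\step{2}Let $F$ be the discrete free group on $a_1,a_2,\ldots$, acting on $L$ by $a_n\mapsto\alpha_n$, and let $\Lambda=L\rtimes F$. Consider the countable discrete $\Lambda$-module
$$D=\bigoplus_{n\ge1}\F_2[\Lambda/O_n],$$
and let $\delta_n$ be the basis vector of the $n$-th summand given by the coset $O_n$. All stabilisers in $D$ are open. Hence $G=D\rtimes L$ is a second countable locally compact group in which $L$, $K$ and $Y$ are open and closed. It is normal in $D\rtimes\Lambda$.

Let $\Ga$ be the subgroup of $D\rtimes\Lambda$ generated by the products $\ga_n=a_n\delta_n$. The projection to $\Lambda$ restricts to an isomorphism $\Ga\to F$, which we denote by $\ga\mapsto\bar\ga$. Let $\Ga$ act on $G$ by conjugation. It preserves the discrete normal subgroup $D$ and acts on $G/D=L$ through $P$. So the action is distal.

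For $g\in L$ write $\ga(g)=c(\ga,g)\,\bar\ga(g)$, with $c(\ga,g)\in D$. Then
$$c(\beta\ga,g)=\bar\beta\cdot c(\ga,g)+c(\beta,\bar\ga(g)),$$
and
\begin{equation}\label{gen}
c(\ga_n,g)=a_n\cdot(\delta_n-g\cdot\delta_n),\qquad
c(\ga_n^{-1},g)=\alpha_n^{-1}(g)\cdot\delta_n-\delta_n.
\end{equation}
For $g\in Y$, the first of these vanishes exactly when $g\in E_n$, and the second exactly when $g\in E_n'$.

To the edge $\{fa_n^{-1},f\}$ of the Cayley tree of $F$ attach the span of $fL\cdot\delta_n$. The module $D$ is the direct sum of these subspaces, and $F$ permutes them as it permutes the edges. By (\ref{gen}), if $s=\ga_n^{\pm1}$ then $c(s,g)$ lies in the subspace attached to $\{e,\bar s\}$. For a reduced word $\ga=s_1\cdots s_m$ we have
\begin{equation}\label{word}
c(\ga,g)=\sum_{r=1}^m\bar s_1\cdots\bar s_{r-1}\cdot c\bigl(s_r,\ \bar s_{r+1}\cdots\bar s_m(g)\bigr).
\end{equation}
The $r$-th term lies in the subspace attached to the $r$-th edge of the geodesic from $e$ to $\bar\ga$. These edges are distinct, so $c(\ga,g)=0$ if and only if every term vanishes.

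\step{3}Suppose that $\ga(g_i)\in Y$, and apply the letters of the reduced word $\ga$ to $g_i$ from right to left. By Step 2, a letter $\ga_n$ can only be applied at a point of $E_n$, and a letter $\ga_n^{-1}$ only at a point of $E_n'$. As $g_i$ lies in no $E_n'$, the first letter applied is positive. After a letter $\ga_n$ the current point lies in $E_n'$, and in no other $E_m'$. So the only negative letter which could come next is $\ga_n^{-1}$, and this is excluded because the word is reduced. Thus all the letters are positive. Since $\ga_n$ carries $E_n\subset K\times\{t_{i(n)}\}$ into $K\times\{t_{j(n)}\}$, we get
$$\Ga(g_i)\cap Y\subset\bigcup_{j\preceq i}K\times\{t_j\}.$$
Each set $K\times\{t_j\}$ is open in $G$, so $g_j\in\ol{\Ga(g_i)}$ implies $j\preceq i$. Conversely, if $j\prec i$, then $\ga_n(g_i)=(k_n,t_j)$ for infinitely many $n$, and these points converge to $g_j$. This proves the first assertion.

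\step{4}Now let $I$ be the chain $1\succ2\succ\cdots$, and put $X=\bigcup_i\Ga(g_i)$. We show that $X$ is closed. Let $S_m=X\cap(K\times\{t_m\})$. By Step 3,
$$S_m=\{g_m\}\ \cup\bigcup_{j(n)=m}\alpha_n(S_{i(n)}\cap E_n).$$
Here $i(n)<m$, and the sets $E_n'$ with $j(n)=m$ converge to the point $g_m$. By induction on $m$, each $S_m$ is compact. Hence $X\cap Y$ is closed.

Let $z_r=\beta_r(g_{i_r})$, $\beta_r\in\Ga$, be a sequence converging to $z\in G$. Since $D$ is discrete, we may assume that $c(\beta_r,g_{i_r})=d$ does not depend on $r$. If $d=0$, then $z_r\in X\cap Y$ and so $z\in X$. Suppose $d\ne0$. By (\ref{word}), the edges at which $d$ has a nonzero component lie on the geodesic from $e$ to $\bar\beta_r$, for every $r$. Let $\bar\beta$ be the endpoint of these edges which is farthest from $e$. Then $\beta$ is an initial segment of every $\beta_r$, and the terms of (\ref{word}) belonging to the remaining letters vanish. Therefore $\beta^{-1}(z_r)\in X\cap Y$ for all $r$, and again $z\in X$.

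It follows that $\ol{\Ga(g_1)}=X$. A nonempty closed invariant subset of $X$ contains some $g_m$. It then contains $\ol{\Ga(g_{m+1})}$, which does not contain $g_m$. So it is not minimal.
\end{proof}

\section{Distality and [MOC] on Lie Groups}

In this section we prove Theorems \ref{open} and \ref{local}. A subgroup of $GL(V)$, for a finite-dimensional real vector space $V$, is {\it almost algebraic} if it is open in a real algebraic subgroup; such a group has finitely many components. We use the following known results.

\begin{enumerate}
\item[(A)] For a subgroup $S$ of $GL(V)$, distality, [MOC], and the condition that all eigenvalues of all elements have modulus $1$ are equivalent. When they hold, the Zariski closure of $S$ is a compact extension of its unipotent radical \cite{Mo,CG,Ab1}. Orbits of unipotent algebraic linear groups are closed \cite{Ro}.
\item[(B)] A group of automorphisms of a connected Lie group is distal if and only if it is distal on the Lie algebra (\cite{Ab2}, Theorem 1.1).
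\item[(C)] If a connected Lie group $N$ has no compact central subgroup of positive dimension, then $\Aut(N)$ is almost algebraic as a group of linear maps of the Lie algebra of $N$ \cite{Da}.
\item[(D)] A connected Lie group has polynomial growth if all eigenvalues in its adjoint representation have modulus $1$ \cite{Gu,Je}. A compactly generated group of polynomial growth with no nontrivial compact normal subgroup is a closed subgroup of some $U\rtimes C$, where $U$ is a simply connected nilpotent Lie group and $C$ is a compact group acting faithfully on $U$ \cite{Lo}.
\item[(E)] Let $K$ be a compact metrizable $\Ga$-invariant subgroup of $G$. If $\Ga$ is distal on $G$, then it is distal on $G/K$ (\cite{RS}, Theorem 3.1). If it has [MOC] on $K$ and on $G/K$, then it has [MOC] on $G$ (\cite{Sh}, Theorem 1.2).
\end{enumerate}

\begin{lemma}\label{double}
Let $H$ be a connected Lie group all of whose adjoint eigenvalues have modulus $1$, and let $S$ and $T$ be any subgroups of $H$. Then the action $(s,t)\cdot h=sht^{-1}$ of $S\times T$ on the space $H$ has {\rm [MOC]}.
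\end{lemma}

\begin{proof}
Let $W$ be the largest compact normal subgroup of $H$. By (D), $H/W$ is closed in a group $U\rtimes C$. Let $\mathfrak u$ be the Lie algebra of $U$. Let $V$ be the quotient of the enveloping algebra of $\mathfrak u$ by a power of the augmentation ideal, so high that $\mathfrak u$ embeds in $V$. Then $U$ acts on $V$ by left multiplication by exponentials, and $C$ acts by algebra automorphisms. This representation of $U\rtimes C$ is faithful, and it is proper as a map into $\End(V)$, since the image of $1\in V$ determines the $U$-coordinate continuously. All its eigenvalues have modulus $1$, because $U$ acts trivially on the factors of the filtration by powers of the augmentation ideal.

Thus $H/W$ is identified with a closed subset of $\End(V)$. The action of $S\times T$ on it is the restriction of a linear action on $\End(V)$ with eigenvalues of modulus $1$. By (A), the action on $H/W$ has [MOC].

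Now let $z\in\ol{ShT}$ and put $X=\ol{SzT}$. The map $H\to H/W$ is closed, so $hw\in X$ for some $w\in W$. Since $X\subset\ol{ShT}$, there are $s_n\in S$ and $t_n\in T$ with $s_nht_n^{-1}\to hw$. The connected group $H$ acts on $W$ by inner automorphisms of $W$ \cite{Iw}. Passing to a subsequence, we may assume that conjugation by $t_n$ converges on $W$ to an inner automorphism $\theta$. Then
$$\varphi(hv)=\lim_n s_nhvt_n^{-1}=hw\,\theta(v),\qquad v\in W,$$
defines a map of $hW$ to itself which carries $X\cap hW$ into $X$. It is an isometry for any bi-invariant metric on $W$. Every point is recurrent under an isometry of a compact metric space, so $h$ lies in the closure of $\{\varphi^m(h)\mid m\ge1\}$. As $\varphi(h)=hw\in X$, we get $h\in X$.
\end{proof}

The next proof follows Abels \cite{Ab2} in enlarging $\Ga$ to a Lie group with closed orbits. Here the enlarged group need not be almost algebraic and $\Ga$ need not be cocompact in it. Lemma \ref{double} takes the place of these properties.

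\begin{proof}[Proof of Theorem \ref{open}]
{\bf Step 1}\ Let $\Ga$ act distally on $G$. The largest compact normal subgroup $K$ of $G^0$ is metrizable and characteristic in $G$, and $G^0/K$ is a Lie group \cite{MZ}. The action on $K$ has [MOC] by \cite{El}. By (E) we may replace $G$ by $G/K$. So we assume that $N=G^0$ is a Lie group without nontrivial compact normal subgroups. Let $\mathfrak n$ be its Lie algebra, and regard $\Aut(N)$ as a subgroup of $GL(\mathfrak n)$.

Let $y\in\ol{\Ga(x)}$. We must show that $x\in\ol{\Ga(y)}$. The component $X=yN$ is open, and $\Ga$ permutes the components. Replacing $x$ by a point of its orbit and $\Ga$ by the stabiliser of $X$, we may assume that $x\in X$ and that $\Ga$ preserves $X$.

Let $A$ be the intersection of $\Aut(N)$ with the Zariski closure of the image of $\Ga$ in $GL(\mathfrak n)$. By (C), $A$ is open and of finite index in this Zariski closure. By (A) and (B), $A$ is a compact extension of a unipotent algebraic group. Hence its elements have eigenvalues of modulus $1$, and its orbits under conjugation on $\End(\mathfrak n)$ are closed.

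\step{2}For $c\in X$ let $\theta_c\in\Aut(N)$ be conjugation by $c$. The maps $\varphi:X\to X$ for which there is $\alpha\in A$ with
$$\varphi(cn)=\varphi(c)\alpha(n),\qquad c\in X,\ n\in N,$$
form a second countable Lie group, isomorphic to $N\rtimes A$. Let $H$ be the closed subgroup consisting of those $\varphi$ which also satisfy
\begin{equation}\label{compat}
\theta_{\varphi(c)}=\alpha\theta_c\alpha^{-1}\quad\mbox{for all }c\in X.
\end{equation}
The restrictions to $X$ of the elements of $\Ga$ lie in $H$, and we identify $\Ga$ with its image in $H$.

If (\ref{compat}) holds for one $c\in X$, then it holds for all. Therefore
$$H(x)=\{c\in X\mid\theta_c=\alpha\theta_x\alpha^{-1}\mbox{ for some }\alpha\in A\}.$$
This set is closed in $X$ by Step 1. So the orbit map $H\to H(x)$ is open. The stabiliser $H_x$ is isomorphic to the centraliser of $\theta_x$ in $A$. This centraliser is almost algebraic, so $H_x$ has finitely many components.

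By (\ref{compat}), the kernel of the homomorphism $H\to A$, $\varphi\mapsto\alpha$, consists of the maps $\tau_z:c\mapsto cz$ with $z$ in the centre of $N$. We have $\varphi\tau_z\varphi^{-1}=\tau_{\alpha(z)}$. So the eigenvalues of ${\rm Ad}\,\varphi$ on the Lie algebra of the kernel are eigenvalues of $\alpha$. The quotient Lie algebra embeds in $\End(\mathfrak n)$, and the eigenvalues on it are ratios of eigenvalues of $\alpha$. Thus all adjoint eigenvalues of $H$ have modulus $1$.

\step{3}Since $H(x)$ is closed, $y=h(x)$ for some $h\in H$. Since the orbit map is open, $h\in\ol{\Ga H_x}$. The open set $hH^0$ therefore contains an element $\ga s$ with $\ga\in\Ga$ and $s\in H_x$. Replacing $h$ by $\ga^{-1}hs^{-1}$ and $y$ by $\ga^{-1}(y)$, we may assume that $h\in H^0$.

The group
$$\Sigma=\{(\ga,s)\in\Ga\times H_x\mid\ga H^0=sH^0\}$$
acts on $H^0$ by $(\ga,s)\cdot g=\ga gs^{-1}$. The orbit of $e$ is $\Ga H_x\cap H^0$, so $h\in\ol{\Sigma\cdot e}$. The normal subgroup $\Sigma_0=(\Ga\cap H^0)\times(H_x\cap H^0)$ has finite index in $\Sigma$, because $H_x$ has finitely many components. Hence $\sigma\cdot h\in\ol{\Sigma_0\cdot e}$ for some $\sigma\in\Sigma$. By Lemma \ref{double}, the action of $\Sigma_0$ on $H^0$ has [MOC], and so
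$$e\in\ol{\Sigma_0\sigma\cdot h}\subset\ol{\Ga hH_x}.$$
Evaluating at $x$ gives $x\in\ol{\Ga(y)}$.
\end{proof}

\begin{remark}\label{horo}
The relation (\ref{compat}) is essential. Let $U$ be a one-parameter unipotent subgroup of $N=SL_2({\mathbb R})$, and consider the affine maps $g\mapsto\ga gu$ of $N$, with $\ga\in SL_2(\Z)$ and $u\in U$. Their linear parts are unipotent, so they form a distal group of transformations of $N$. This group does not have [MOC], because the horocycle flow on $SL_2(\Z)\backslash N$ has both dense and periodic orbits.
\end{remark}

\begin{proof}[Proof of Theorem \ref{local}]
A locally compact group locally isomorphic to a Lie group is a Lie group. So (1) implies (2) by Theorem \ref{open}, and clearly (2) implies (3).

A finite-dimensional locally compact group $L$ is locally isomorphic to $K\times N$, with $K$ profinite and $N$ a connected Lie group \cite{MZ}. Here $K$ is metrizable because $L$ is first countable. If $L$ is not a Lie group, then $K$ is infinite. Take $G$, $\Ga$ and $g_1$ as in the last assertion of Theorem \ref{poset}, and let $\Ga$ act trivially on $N$. Then $G\times N$ is locally isomorphic to $L$, the action on it is distal, and the orbit closure of $(g_1,e)$ contains no minimal set. Thus (3) implies (1).
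\end{proof}

\begin{remark}
Finite dimension cannot be omitted from Theorem \ref{local}. Every group locally isomorphic to the torus $({\mathbb R}/\Z)^{\N}$ is first countable and locally connected, so Theorem \ref{open} applies to it.
\end{remark}

We have not determined all the acting groups for which distality implies [MOC]. In particular, we do not know whether every countable group which is not finitely generated has a distal action without [MOC]. By Theorem \ref{main} this is so whenever its abelianisation is not finitely generated.

\end{document}
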